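\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Long time behaviour of the entire scalar curvature flow]{Long time behaviour of the entire scalar curvature flow in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the long time behaviour of uniformly spacelike entire graphs under the scalar curvature flow with constant forcing term in Minkowski space, and under its $\sigma_k$ analogues. For every initial graph, the flow is close to a convex downward soliton outside a set of times whose measure in $[0,T]$ is $O(\log T)$. A smooth radial example shows that this bound is sharp. Graphs asymptotic to a round cone, up to a continuous function of the direction, converge to a single soliton. The proofs rest on the convexity in space and time of the ancient solutions.
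\\
\\R\'ESUM\'E. Sous le flot de courbure scalaire avec terme de for\c{c}age constant, tout graphe entier uniform\'ement de type espace est proche d'un soliton convexe, sauf pour un ensemble de temps de mesure $O(\log T)$ dans $[0,T]$. Cette borne est optimale.
\end{abstract}

\noindent
{\it Keywords: entire flow, translating soliton, ancient solution, Minkowski space.}\\\\
\noindent
{\it 2020 Mathematics Subject Classification:} 35B40, 35K55, 53C50, 53E10.

\section{Introduction}
Let $\R^{n,1}$, $n\geq 2$, denote $\R^{n+1}$ with the Lorentzian product
$$\langle X,X\rangle=x_1^2+\cdots+x_n^2-x_{n+1}^2.$$
The graph of a function $u:\R^n\to\R$ with $|Du|<1$ is spacelike, and its principal curvatures are the eigenvalues of
$$A[u]=\frac{\gamma(Du)\,D^2u\,\gamma(Du)}{\sqrt{1-|Du|^2}},\qquad \gamma(p)=(I-p\otimes p)^{-1/2}.$$
We fix $1\leq k\leq n$, and write $\HH_k=\sigma_k/\binom nk$ and $\Gamma_k=\{\sigma_1>0,\ldots,\sigma_k>0\}$. A function is \emph{admissible} if $A[u]\in\Gamma_k$. We set $F=\HH_k^{1/k}$ on $\Gamma_k$ and $F=0$ elsewhere, and we study the flow
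\begin{equation}\label{flow}
\frac{u_t}{\sqrt{1-|Du|^2}}=F(A[u])-1.
\end{equation}
For admissible functions, this is the forced mean curvature flow if $k=1$ and the forced scalar curvature flow if $k=2$. Any positive constant forcing term reduces to $1$ by scaling.

By a \emph{solution} we mean a continuous viscosity solution of (\ref{flow}) which is $L$-Lipschitz in $x\in\R^n$, for some $L<1$ independent of $t$. Every $L$-Lipschitz function $u_0$ is the initial value of a unique solution on $\R^n\times[0,\infty)$. A classical admissible flow which is uniformly spacelike on bounded time intervals coincides with this solution (Section \ref{sec flow}). A function $w$ is a \emph{soliton of speed $a$} if $w(x)-at$ is a solution, that is, if
\begin{equation}\label{soliton}
F(A[w])=1-\frac{a}{\sqrt{1-|Dw|^2}}.
\end{equation}
It is a \emph{downward} soliton if $a>0$.

Bayard \cite{Ba2} constructed entire downward solitons for $k=2<n$. His motivation was the expectation that the flow converges to a soliton whenever the initial graph has bounded curvature and $\sup|Du_0|<1$. We settle this question, for a constant forcing term and for all $k$. The expectation is correct at all times but a very sparse set, and that set cannot be removed.

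Given $\eps>0$, we call a time $t\geq1/\eps$ \emph{$\eps$-regular} if there is a convex downward soliton $w$, of some speed $a$, such that
$$|u(x,t+s)-u(0,t)-w(x)+as|\leq\eps\qquad\mbox{for }|x|,|s|\leq1/\eps.$$
The other times are \emph{$\eps$-exceptional}. A \emph{limit flow} of $u$ is a locally uniform limit of $u(x,t_j+t)-u(0,t_j)$, where $t_j\to+\infty$. Every such sequence has a convergent subsequence.

\begin{thm}\label{thm main}
Let $u$ be the solution of (\ref{flow}) with an $L$-Lipschitz initial value $u_0$, $L<1$.
\\1. For every $\eps>0$ there is a constant $C=C(n,k,L,\eps)$ such that, for all $T>0$, the $\eps$-exceptional times in $[T,2T]$ can be covered by $C$ intervals of length one. In particular, those in $[0,T]$ have measure $O(\log T)$.
\\2. If the limit
\begin{equation}\label{def m}
m=\lim_{R\to+\infty}\frac1R\max_{|x|\leq R}u_0(x)
\end{equation}
exists, then every limit flow is a convex downward soliton of speed $\sqrt{1-m^2}$, so that all large times are $\eps$-regular. Conversely, if all the limit flows are solitons of the same speed, then the limit (\ref{def m}) exists.
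\end{thm}

No convexity, curvature bound or asymptotic condition is needed in the first part. The second part applies to every $u_0$ with a tangent cone at infinity, and so to every convex $u_0$. We next identify the limit when this cone is round.

\begin{thm}\label{thm conv}
Let $0<m<1$, $a=\sqrt{1-m^2}$, and let $f:\mathbb S^{n-1}\to\R$ be continuous. Assume that the initial value of the solution $u$ satisfies
$$u_0(x)=m|x|+f(x/|x|)+o(1)\qquad\mbox{as }|x|\to+\infty.$$
There is a unique radial soliton $\psi$ of speed $a$ with $\psi(0)=0$, and a unique soliton $w$ of speed $a$ such that
\begin{equation}\label{asympt w}
w(x)=\psi(x)+f(x/|x|)+o(1)\qquad\mbox{as }|x|\to+\infty.
\end{equation}
As $t\to+\infty$, $u(\cdot,t)-u(0,t)$ converges locally uniformly to $w-w(0)$. If $k=2<n$ and $f$ is of class $C^2$, then $w$ is, up to a homothety, one of the solitons of \cite[Theorem 3]{Ba2}, and the convergence is smooth on compact sets.
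\end{thm}

For general data the flow need not converge, and the bound in Theorem \ref{thm main} is optimal.

\begin{thm}\label{thm counter}
Let $k<n$. There is a smooth, radial, admissible function $u_0$, with bounded curvature and $\sup|Du_0|<1$, whose solution is smooth and admissible for all $t>0$ and has the following properties. One of its limit flows is not a soliton, and $u(\cdot,t)-u(0,t)$ does not converge. Moreover, there are $\eps,t_*>0$, $\Lambda>1$ and times $t_j\sim t_*\Lambda^j$ such that $[t_j,t_j+1]$ consists of $\eps$-exceptional times for all large $j$.
\end{thm}

These results depend on the following rigidity property.

\begin{thm}\label{thm ancient}
Every solution of (\ref{flow}) defined on $\R^n\times(-\infty,T)$ is a convex function of $(x,t)$.
\end{thm}

\begin{rem}\label{rem intro}
1. Suppose that $u_0$ has a tangent cone at infinity whose maximum $m>0$ on the unit sphere is attained at a single point $\omega$. Then $u(\cdot,t)-u(0,t)$ converges to the plane $m\,\omega\cdot x$.
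\\2. Non-smooth solitons cannot be avoided if $k\geq2$. For $0<m'<m<1$, the flow starting from the strictly convex function $(1+m^2x_1^2+m'^2(x_2^2+\cdots+x_n^2))^{1/2}$ converges to the wedge $m|x_1|$. This remark and the previous one are proved in Section \ref{sec blowdown}.
\\3. Theorem \ref{thm ancient} includes the convexity of solitons, which was proved for $k=1$ in \cite{SX} and asked for $k=2$ in \cite{Ba2}.
\\4. We do not study the smoothness of the solutions for general initial data, nor non-constant forcing terms.
\end{rem}

The closest earlier result is due to Aarons \cite{Aa} and concerns $k=1$, without a sign condition on the mean curvature. As quoted in \cite[Theorem 1.1]{SX}, it asserts convergence to a convex downward soliton for initial graphs of bounded curvature which stay away from null infinity. Theorem \ref{thm counter} shows that this cannot in general mean the convergence of the whole family $u(\cdot,t)-u(0,t)$. For $k\geq2$, the convergence results for entire flows that we know of concern graphs with lightlike directions at infinity: see \cite{Ba1} for the forced scalar curvature flow, and \cite{WX,QWW} for strictly convex flows without forcing. Downward solitons with $C^2$ data at infinity were constructed in \cite{SX} for $k=1$, in \cite{Ba2} for $k=2$, and by Ren, Wang and Xiao \cite{RWX} for general $k$. Euclidean travelling graphs are studied in \cite{MRR}, and related failures of convergence for reaction-diffusion fronts in \cite{RR}.

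Section \ref{sec flow} compares the flow with a family of parallel hypersurfaces. Theorem \ref{thm ancient} is proved in Section \ref{sec ancient}, and Theorems \ref{thm main}, \ref{thm conv} and \ref{thm counter} in Sections \ref{sec main}, \ref{sec conv} and \ref{sec counter}. Two algebraic inequalities for $F$ are proved in an appendix.

\section{Entire solutions of the flow}\label{sec flow}
\subsection{The Cauchy problem}
We write (\ref{flow}) as $u_t=G(Du,D^2u)$, where
$$G(p,X)=F(\gamma(p)X\gamma(p))-\sqrt{1-|p|^2}.$$
The function $F$ is continuous, non-decreasing and positively homogeneous of degree one on the symmetric matrices. It is concave, hence superadditive, on $\overline\Gamma_k$ \cite{CNS}.

A test function touching an $L$-Lipschitz function has gradient in $\overline B_L$. We may thus compose $G$ with the projection of $p$ onto this ball, which gives a continuous degenerate elliptic operator defined for all $(p,X)$. For such an operator, the comparison principle holds on $\R^n\times[0,T]$ between sub- and supersolutions with at most linear growth and Lipschitz initial values \cite[Theorem 2.1]{GGIS}. Perron's method \cite{CIL}, with the barriers
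$$u_0(y)\pm\left(L\sqrt{\eps^2+|x-y|^2}+C_\eps t\right),$$
yields a solution with initial value $u_0$. Comparison with its translates shows that it remains $L$-Lipschitz. This gives the existence and uniqueness stated in the introduction. It also shows that an ancient solution extends to an \emph{eternal} one, defined for all $t\in\R$.

\subsection{Comparison with hyperboloids}
For an $L$-Lipschitz function $V$ and $t\geq0$, we set
$$U_V(x,t)=\sup_{y\in\R^n}\left(V(y)-\sqrt{t^2+|x-y|^2}\right).$$
The graph of $U_V(\cdot,t)$ lies at distance $t$ in the past of the graph of $V$.

\begin{lem}\label{lem parallel}
The solution with initial value $u_0$ satisfies
\begin{equation}\label{parallel}
U_{u_0}\leq u\leq U_{u_0}+\log(1+t)+2
\end{equation}
and $-t\leq u(x,t)-u_0(x)\leq\sqrt{2t}$.
\end{lem}
\begin{proof}
The functions $c-\sqrt{t^2+|x-y|^2}$ solve (\ref{flow}) classically for $t>0$. The functions $c+\sqrt{\rho(t)^2+|x-y|^2}$ are classical supersolutions if $\rho>0$ and $\rho'\geq1/\rho-1$. Since $L<1$, the difference between $u$ and any of these functions is proper on bounded time intervals. The comparison with them therefore follows from the definition of a viscosity solution.

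The first family gives $u\geq U_{u_0}\geq u_0-t$. The second, with $\rho=\sqrt{2t}$, gives $u\leq u_0+\sqrt{2t}$. Finally, fix $(y,T)$ and let $\rho'=1/\rho-1$, $\rho(T)=2$. Then $R=\rho(0)\geq2$ satisfies $R+\log(R-1)=T+2$, so $R\geq T-\log(1+T)$. With $c=U_{u_0}(y,R)$ the supersolution lies above $u_0$ at $t=0$, whence $u(y,T)\leq U_{u_0}(y,R)+2$. Since $U_{u_0}$ is non-increasing and $1$-Lipschitz in $t$, (\ref{parallel}) follows.
\end{proof}

All solutions thus have the modulus of continuity $\varpi(s)=s+\sqrt{2s}$ in time. Consequently, limit flows exist and are eternal solutions. Moreover, the eternal $L$-Lipschitz solutions vanishing at $(0,0)$ form a compact set for locally uniform convergence.

\subsection{Almost convexity at large scales}
Lemma \ref{lem parallel} can be applied from any initial time. This shows that a solution is nearly convex at all large scales.

\begin{lem}\label{lem almost}
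Let $u$ be a solution on $\R^n\times[0,\infty)$. Let $P_\theta=(1-\theta)P_0+\theta P_1$, $\theta\in[0,1]$, be a segment of Euclidean length $R$ contained in $\{t\geq T\}$, where $T>0$. For all $S\in(0,T]$,
\begin{equation}\label{defect}
u(P_\theta)-(1-\theta)u(P_0)-\theta u(P_1)\leq\frac{R^2}{8S}+\log(1+S+R)+2.
\end{equation}
Moreover, the slopes $q(r)=(u(P_{r/R})-u(P_0))/r$ satisfy
\begin{equation}\label{slopes}
q(r)\leq q(R)+C_0\left(\frac{\log(2+r)}{r}+\frac RT\right)\qquad\mbox{for }1\leq r\leq R,
\end{equation}
where $C_0$ is an absolute constant.
\end{lem}
\begin{proof}
Shift the origin of time so that the smallest time on the segment is $S$, and let $V=u(\cdot,0)$. On $\{t\geq S\}$, the functions $-\sqrt{t^2+|x-y|^2}$ have Hessian at least $-I/S$ in $(x,t)$. Hence $U_V+(|x|^2+t^2)/(2S)$ is convex there, and (\ref{defect}) follows from (\ref{parallel}).

If $r\leq R\leq2r$, we apply (\ref{defect}) with $\theta=r/R$ and $S=\min(r^2,T)$, and get
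$$q(r)-q(R)\leq\frac{2\log(1+r)+3}{r}+\frac r{2T}.$$
Summing over the scales $r,2r,4r,\ldots$ gives (\ref{slopes}).
\end{proof}

For an eternal solution $S$ is arbitrary. Taking $S=R^2$, we see that the left-hand side of (\ref{defect}) is then at most $C\log(2+R)$.

\section{Ancient solutions: proof of Theorem \ref{thm ancient}}\label{sec ancient}
\subsection{The method of proof}
We may assume that $u$ is eternal. We use a three-point maximum principle, as in Korevaar \cite{Ko} and in \cite{GGIS,ALL}, with a concave penalization in the spirit of Ishii and Lions \cite{IL}. The defect of convexity grows at most logarithmically, so it is dominated by an arbitrarily small power $\alpha$ of the length of the chord. This penalization produces an error in the directions transverse to the chord, and $F$ is not uniformly elliptic. We compensate by forcing a much larger negative curvature along the chord, through a weight which is concave in the barycentric coordinate.

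The test function is Lorentz invariant, so we work on the closed set
$$\MM=\{(X,t)\in\R^{n,1}\times\R:\ X=(x,u(x,t))\}.$$
The \emph{slope} of a vector $(v,v_{n+1})$ is $|v|/|v_{n+1}|$ if it is timelike, and $|v_{n+1}|/|v|$ if it is spacelike. We identify symmetric matrices with quadratic forms.

Recall the theorem of sums \cite[Theorem 3.2]{CIL}. Let $u_i$ be upper semicontinuous functions on locally compact sets $\mathcal O_i$, and let $\sum u_i-\varphi$ have a local maximum on $\prod\mathcal O_i$, with $\varphi$ of class $C^2$. Then, for every $\eta>0$, there are closed superjets $(D_i\varphi,M_i)\in\overline J^{2,+}_{\mathcal O_i}u_i$ at that point with
$$\mathrm{diag}(M_i)\leq D^2\varphi+\eta(D^2\varphi)^2.$$
We will apply it to the zero function on $\MM$.

\begin{lem}\label{lem jets}
Let $(\langle V,dX\rangle+\tau\,dt,M)\in\overline J^{2,+}_\MM0$ at some point, with $V\neq0$. Then $V=\pm cN$, where $c>0$ and $N$ is a future unit timelike vector of slope at most $L$. Moreover,
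$$F(M|_{N^\perp})\geq c+\tau\ \mbox{ if }V=cN,\qquad F(-M|_{N^\perp})\leq c-\tau\ \mbox{ if }V=-cN.$$
\end{lem}
\begin{proof}
By continuity, we may assume that the jet is that of a quadratic polynomial $\zeta$ which vanishes at the point and is non-negative on $\MM$ nearby. As $u$ is $L$-Lipschitz, $|D_x\zeta|\leq L|\partial_{n+1}\zeta|$, which is the first claim. If $V=cN$, then $\{\zeta=0\}$ is a smooth graph touching $\MM$ from above. Its second fundamental form is $M|_{N^\perp}/c$ and its normal velocity is $\tau/c$. If $V=-cN$, it touches $\MM$ from below, and these two quantities change sign. The inequalities now follow from (\ref{flow}).
\end{proof}

\subsection{Convexity in the space variables}
Assume by contradiction that $u(\cdot,t)$ is not convex for some $t$.

\subsubsection{The test function}
Let $\alpha\in(0,1)$ be a constant, to be chosen in terms of $n$ and $L$. For $\theta\in(0,1)$ we set
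$$\theta_0=1-\theta,\qquad\theta_1=\theta,\qquad s=\theta_0\theta_1,\qquad\chi(\theta)=s^{\alpha/2}+s.$$
Since $(s')^2=1-4s$ and $s''=-2$, we have
\begin{equation}\label{chi}
|\chi'|\leq\frac\chi s,\qquad-\chi''\geq\frac\alpha4s^{\alpha/2-2}+2\geq\chi\left(1+\frac{\alpha}{8s^2}\right).
\end{equation}
Consider points $(X,t),(X_0,t_0),(X_1,t_1)$ of $\MM$, with $X_1-X_0$ spacelike, and let $X_\theta=\theta_0X_0+\theta_1X_1$. We write $x,x_0,x_1,x_\theta$ for the projections to $\R^n$, $h=|x_1-x_0|$, and $\ell$ for the Minkowski length of $X_1-X_0$. Let $d$ be the Lorentzian distance from $X_\theta$ to $X$ if $X$ is in the future of $X_\theta$, and $d=0$ otherwise. The test function is
$$\Phi=d-\eps\chi(\theta)\ell^\alpha-\frac1\delta\left((t_0-t)^2+(t_1-t)^2\right).$$
By assumption, there is a configuration with $t_0=t_1=t$, $x=x_\theta$ and $d>0$. We fix $\eps>0$ so that the value $\mu$ of $\Phi$ at this configuration is positive. Let $r_0=(1-L)\mu/4$, and let $\delta_0>0$ satisfy $\varpi(2\delta_0)\leq(1-L)r_0/2$. We restrict $\Phi$ to the configurations with
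\begin{equation}\label{constraints}
h\geq r_0,\qquad|t_0-t|\leq\delta_0,\qquad|t_1-t|\leq\delta_0.
\end{equation}
They include the one just chosen, and their chords $X_1-X_0$ have slope at most $(1+L)/2$.

Let $D=u(x_\theta,t)-\theta_0u(x_0,t_0)-\theta_1u(x_1,t_1)$. If $d>0$, the Lipschitz bound shows that $d$ and $|x-x_\theta|$ are at most $D/(1-L)$. By the same bound and Lemma \ref{lem almost},
$$D\leq\min\left(2sh,\ C\log(2+h)\right)+r_0/2.$$
Suppose that $\Phi\geq\mu$. Then $D\geq4r_0$, so $sh\geq r_0$ and $h\geq4r_0$. Next,
$$C\log(2+h)\geq d\geq\eps s^{\alpha/2}\ell^\alpha\geq c\,h^{\alpha/2}$$
for some constants $C,c>0$. Hence $h$, $1/s$, $d$ and $|x-x_\theta|$ are bounded independently of $\delta$, and $(t_i-t)^2\leq C\delta$. We fix $\delta$ so small that all the inequalities (\ref{constraints}) are strict on $\{\Phi\geq\mu\}$.

We now maximize $\Phi$ over these configurations and over all the eternal $L$-Lipschitz solutions. We can translate $(X,t)$ to the origin, so the maximum is attained by compactness. We still denote by $u$ a maximizing solution. Then $\Phi$ has a local maximum on $\MM^3\times(0,1)$, and it is smooth near that point.

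\subsubsection{The first order conditions}
At the maximum, set
$$N=\frac{X-X_\theta}d,\qquad e=\frac{X_1-X_0}\ell,\qquad\beta=\eps\alpha\chi\ell^{\alpha-1}.$$
The Minkowski gradients of $-\Phi$ with respect to $X$, $X_0$ and $X_1$ are $N$, $-V_0$ and $-V_1$, where
$$V_0=\theta_0N+\beta e,\qquad V_1=\theta_1N-\beta e.$$
The three time derivatives of $\Phi$ add up to zero. We apply the theorem of sums to the zero functions and to $\varphi=-\Phi$.

By Lemma \ref{lem jets}, $V_0$ and $V_1$ are timelike. They are future directed, since the spacelike line $\theta_iN+\R e$ meets the future cone and therefore misses the past cone. Write $V_i=c_iN_i$, with $N_i$ unit and $c_i>0$. The vectors $V_0$ and $V_1$ are linearly independent and their sum is $N$. The reverse triangle inequality thus gives $c_0+c_1<1$.

Let $M,M_0,M_1$ be the second order parts of the three jets, and set $W=M|_{N^\perp}$ and $B_i=-M_i|_{N_i^\perp}$. Adding the three inequalities of Lemma \ref{lem jets}, we obtain
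\begin{equation}\label{strict}
F(W)-F(B_0)-F(B_1)\geq1-c_0-c_1>0.
\end{equation}

\subsubsection{The second order conditions}
In this paragraph $C$ denotes constants which depend only on $L$. The slopes of $N,N_0,N_1$ and $e$ are at most $(1+L)/2$. So these vectors are bounded by $C$, and the Minkowski norm $|\cdot|$ is uniformly equivalent to the Euclidean norm on $N^\perp$ and $N_i^\perp$. We set
$$\kappa=\frac{\beta}{s\ell},\qquad b_0=-\eps\chi''\ell^{\alpha-2}.$$
By (\ref{chi}),
\begin{equation}\label{b0}
b_0\geq\kappa\left(\frac s\alpha+\frac1{8s}\right)\geq\max\left(\frac\kappa{8s},\frac\kappa{\sqrt{2\alpha}}\right).
\end{equation}
Take $v\in N^\perp$, $v_i\in N_i^\perp$ and $r\in\R$ such that
\begin{equation}\label{variation}
v-\theta_0v_0-\theta_1v_1-re\ \in\ \R N.
\end{equation}
We move $(X,X_0,X_1,\theta)$ with constant velocity $(v,v_0,v_1,r/\ell)$, keeping the times fixed. The first variation of $X-X_\theta$ is then parallel to $N$. With $y=v_1-v_0$, the second variation of $-\Phi$ is
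\begin{align*}
-\Phi''={}&-b_0r^2-\frac{2r}\ell\langle N,y\rangle+2\eps\alpha\chi'\ell^{\alpha-2}r\langle e,y\rangle\\
&+\kappa s\left(\langle y,y\rangle-(2-\alpha)\langle e,y\rangle^2\right).
\end{align*}
Since $\langle V_i,v_i\rangle=0$, we have $|\langle N,v_i\rangle|\leq C\beta|v_i|/\theta_i\leq C\kappa\ell|v_i|$. Together with (\ref{chi}), this bounds the two mixed terms by
$$C\kappa|r|(|v_0|+|v_1|)\leq\frac{\kappa}{16s}r^2+C\kappa s(|v_0|^2+|v_1|^2).$$
As $s\leq\theta_i$, (\ref{b0}) gives
$$-\Phi''\leq-\frac{b_0}2r^2+C\kappa(\theta_0|v_0|^2+\theta_1|v_1|^2).$$
The jet in the free variable $\theta$ has a non-negative second order part, which we drop. Choosing $\eta$ small in the theorem of sums, we conclude that (\ref{variation}) implies
\begin{equation}\label{matrix}
W(v)\leq\sum_{i=0,1}\left(B_i(v_i)+\lambda\theta_i|v_i|^2\right)-\frac{b_0}4r^2,\qquad\mbox{with }\lambda=C\kappa.
\end{equation}

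The plane spanned by $N$ and $e$ contains $N_0$ and $N_1$. Let $E$ be its orthogonal complement. Each of $N^\perp,N_0^\perp,N_1^\perp$ is the orthogonal sum of $E$ and a line, and we identify it with $E\oplus\R$. Condition (\ref{variation}) holds for some $r$ as soon as $v$ and $\theta_0v_0+\theta_1v_1$ have the same component in $E$. Taking $v_0=v_1=0$ and $r=1$ in (\ref{matrix}), we also get
$$W(0,1)\leq-b,\qquad b=\frac{b_0}{4(1+\langle e,N\rangle^2)}.$$
By (\ref{b0}), $b/\lambda\geq1/(C\sqrt\alpha)$. We choose $\alpha$ so small that $b\geq3n^2\lambda$. Proposition \ref{prop algebra} in the appendix then gives $F(W)\leq F(B_0)+F(B_1)$, which contradicts (\ref{strict}). Thus $u(\cdot,t)$ is convex for all $t$.

\subsection{Convexity in space and time}
This step is a weak form of the Harnack inequality for convex flows; compare \cite{An}. For points $Q$, $Q_0=(x_0,t_0)$ and $Q_1=(x_1,t_1)$ of $\R^n\times\R$, let $\overline Q=(Q_0+Q_1)/2$ and
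$$\Psi=u(Q)-\frac{u(Q_0)+u(Q_1)}2-\eps(t_1-t_0)^2-\frac1\delta|Q-\overline Q|^2.$$
If $u$ is not convex, we can fix $\eps>0$ so that $\sup\Psi\geq\mu>0$, with $\mu$ independent of $\delta$. Since $u$ is convex in $x$,
$$\Psi\leq\varpi(|t_1-t_0|)-\eps(t_1-t_0)^2+o(1)\qquad\mbox{as }\delta\to0.$$
Fix $\delta$ small. Along a suitable maximizing sequence, $t_1-t_0$ tends to some $\tau\neq0$ and $Q-\overline Q$ tends to some $\xi$. We translate each of the three points to the origin and pass to the limit. This gives three eternal solutions $w,w_0,w_1$ such that
$$w(Q)-\frac{w_0(Q_0)+w_1(Q_1)}2-\eps(\tau+t_1-t_0)^2-\frac1\delta|\xi+Q-\overline Q|^2$$
is maximal at the origin.

The theorem of sums provides a closed superjet of $w$, and closed subjets of $w_0$ and $w_1$. They have the same spatial gradient $p$, and time derivatives $q$, $q+4\eps\tau$ and $q-4\eps\tau$. Let $W,B_0,B_1$ be their spatial Hessians, multiplied on both sides by $\gamma(p)$. The spatial variations which preserve $Q-\overline Q$ lie in the kernel of the Hessian of the penalization. Therefore
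$$W(y_0+y_1)\leq2B_0(y_0)+2B_1(y_1)\qquad\mbox{for all }y_0,y_1\in\R^n.$$
Set $g=q+\sqrt{1-|p|^2}$, $g_0=g+4\eps\tau$ and $g_1=g-4\eps\tau$. The equation gives $g\leq F(W)$ and $g_i\geq F(B_i)\geq0$. Since $g_0\neq g_1$, we have $g>0$, and so $W\in\Gamma_k$.

Write $2B_i=W+P_i$. By Lemma \ref{lem CS} and superadditivity, $2g_i-F(W)\geq F(P_i)\geq0$, and
$$F(W)^2\leq(2g_0-F(W))(2g_1-F(W))<(2g-F(W))^2\leq F(W)^2.$$
This contradiction proves Theorem \ref{thm ancient}.

\section{Approach to the solitons: proof of Theorem \ref{thm main}}\label{sec main}
\subsection{A criterion for solitons}
\begin{lem}\label{lem soliton}
An eternal solution $w$ such that $t\mapsto w(0,t)$ is affine has the form $w(x,t)=w(x,0)-at$. Every soliton is convex and downward. Its speed is $\sqrt{1-m^2}$, where $m$ is its best Lipschitz constant.
\end{lem}
\begin{proof}
By Theorem \ref{thm ancient}, $w$ is convex in $(x,t)$. A convex function which is affine on a line is affine, with the same slope, on all the parallel lines. This proves the first claim.

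A soliton $w$ is convex by the same theorem, so $M(R)=\max_{|x|\leq R}w$ satisfies $M(R)/R\to m$. Hence
$$\frac1tU_w(0,t)=\frac1t\sup_{R\geq0}\left(M(R)-\sqrt{t^2+R^2}\right)\longrightarrow-\sqrt{1-m^2}$$
as $t\to+\infty$. The value of the speed follows from (\ref{parallel}).
\end{proof}

\subsection{The exceptional times}
For $h\geq1$ we set $s_h(t)=(u(0,t+h)-u(0,t))/h$. By Lemma \ref{lem parallel}, $-1\leq s_h\leq2$.

\begin{lem}\label{lem regular}
There is $\eta=\eta(n,k,L,\eps)\in(0,1)$ such that $t$ is $\eps$-regular whenever
$$h\geq1/\eta,\qquad t\geq h/\eta,\qquad s_h(t)-s_h(t-h)\leq\eta.$$
\end{lem}
\begin{proof}
Otherwise there are $L$-Lipschitz solutions $u_j$, $\eps$-exceptional times $t_j$ and numbers $h_j$ which satisfy these inequalities with $\eta=1/j$. Along a subsequence, $u_j(x,t_j+t)-u_j(0,t_j)$ converges to an eternal solution $w$. We apply (\ref{slopes}) to the two segments going from $(0,t_j)$ to $(0,t_j\pm h_j)$. Adding the results and letting $j\to\infty$, we get
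$$\frac{w(0,r)+w(0,-r)}r\leq2C_0\frac{\log(2+r)}r\qquad\mbox{for all }r\geq1.$$
By convexity, the left-hand side is non-negative and non-decreasing in $r$. It therefore vanishes, and $w(0,\cdot)$ is linear. By Lemma \ref{lem soliton}, $w$ is a convex downward soliton. So $t_j$ is $\eps$-regular for large $j$, a contradiction.
\end{proof}

We now prove the first part of Theorem \ref{thm main}. Fix $h\geq1/\eta$ such that $2C_0\log(2+h)/h\leq\eta/2$. We may assume that $T\geq h/\eta$. Let $t_1<\cdots<t_J$ be $\eps$-exceptional times in $[T,2T]$ with $t_{i+1}-t_i\geq h$. By Lemma \ref{lem regular},
$$s_h(t_i)-s_h(t_i-h)>\eta.$$
Applying (\ref{slopes}) to the segment $\{0\}\times[t_i,t_{i+1}]$, once from each end, we find
$$s_h(t_{i+1}-h)-s_h(t_i)\geq-\frac\eta2-2C_0\frac{t_{i+1}-t_i}T.$$
The sum of all these inequalities is
$$3\geq s_h(t_J)-s_h(t_1-h)\geq J\eta/2-2C_0.$$
Thus $J\leq(6+4C_0)/\eta$. For a maximal family, the intervals $[t_i-h,t_i+h]$ cover the exceptional times in $[T,2T]$, and the claim follows.

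\subsection{Limit flows and the initial graph at infinity}\label{sec blowdown}
\begin{prop}\label{prop blowdown}
Let $w$ be the limit flow along a sequence $t_j$, and assume that $u_0(t_jx)/t_j$ converges locally uniformly to $V$. Let $Y$ be the compact set where $V(y)-\sqrt{1+|y|^2}$ is maximal. Then
\begin{equation}\label{support}
w(x,t)\leq\max_{y\in Y}\frac{x\cdot y-t}{\sqrt{1+|y|^2}}\qquad\mbox{on }\R^n\times\R.
\end{equation}
\end{prop}
\begin{proof}
By (\ref{parallel}), $u(t_jx,t_jt)/t_j$ converges locally uniformly to $U_V$. Let $\xi\in\R^n\times\R$ be a unit vector and let $0<\delta<1/2$. We apply (\ref{slopes}) with $P_0=(0,t_j)$, $P_1=P_0+\delta t_j\xi$ and $T=t_j/2$. In the limit,
$$\frac{w(r\xi)}r\leq\frac{U_V((0,1)+\delta\xi)-U_V(0,1)}\delta+C_0\left(\frac{\log(2+r)}r+2\delta\right).$$
As $\delta\to0$, the difference quotient tends to the right-hand side of (\ref{support}) at $\xi$, by the formula for the directional derivative of a maximum. Since $w(r\xi)/r$ is non-decreasing in $r$, it remains to let $r\to+\infty$.
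\end{proof}

We prove the second part of Theorem \ref{thm main}. Assume (\ref{def m}) and let $a=\sqrt{1-m^2}$. Given a limit flow $w$, we pass to a subsequence so that $V$ exists. Then $\max_{|y|\leq r}V=mr$ for all $r$. The function $mr-\sqrt{1+r^2}$ is maximal only at $r=m/a$, so $|y|=m/a$ on $Y$. By (\ref{support}), $w(0,t)\leq-at$ for all $t$. Equality holds because $w$ is convex and $w(0,0)=0$, and Lemma \ref{lem soliton} concludes.

Conversely, assume that all the limit flows are solitons of speed $a$, and let $m=\sqrt{1-a^2}$. Then $u(0,t)/t\to-a$. Let $V$ be any limit of $u_0(R_jx)/R_j$ with $R_j\to+\infty$, and let $M(r)=\max_{|y|\leq r}V$. By (\ref{parallel}),
$$\max_{r\geq0}\left(M(r)-\sqrt{t^2+r^2}\right)=-at\qquad\mbox{for all }t>0.$$
If $r$ is a maximizer for $t=t_0$, then $at-\sqrt{t^2+r^2}$ is maximal at $t_0$. Thus $r=mt_0/a$ and $M(r)=mr$. If $m>0$, the choice $t_0=a/m$ gives $M(1)=m$. If $m=0$, then $0\leq M(1)\leq\sqrt{t^2+1}-t$ for all $t$, so again $M(1)=m$. This proves (\ref{def m}) and completes the proof of Theorem \ref{thm main}.

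We finally justify Remark \ref{rem intro}. In its first item, (\ref{support}) gives $w(x,0)\leq m\,\omega\cdot x$, and equality follows from convexity. In the second item, it gives $w(x,0)\leq m|x_1|$. So the soliton depends only on $x_1$, and it is even by symmetry. As $k\geq2$, $F(A[w])=0$ wherever $w$ is twice differentiable. By (\ref{soliton}), $|Dw|=m$ almost everywhere, and $w(x,0)=m|x_1|$.

\section{Prescribed values at infinity: proof of Theorem \ref{thm conv}}\label{sec conv}
\subsection{Uniqueness of the solitons}
\begin{lem}\label{lem unique}
If $w_1$ and $w_2$ are solitons of the same speed $a<1$, then the maximum of $w_1-w_2$ on a closed ball is attained on its boundary.
\end{lem}
\begin{proof}
Let $\lambda>1$ be close to $1$. If $X\geq0$, its eigenvalues with respect to the metric $I-p\otimes p$ do not decrease when $p$ is replaced by $\lambda p$. Using also the concavity of $\sqrt{1-|p|^2}$, we get
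$$G(\lambda p,\lambda X)\geq\lambda G(p,X)+\lambda-1.$$
As $w_1$ is convex, a test function touching it from above has a non-negative Hessian at the contact point. Hence $\lambda w_1$ satisfies $G+a\geq(\lambda-1)(1-a)>0$ in the viscosity sense, while $w_2$ solves $G+a=0$. By the comparison principle for strict subsolutions \cite[Section 5.C]{CIL}, the maximum of $\lambda w_1-w_2$ is attained on the boundary. We then let $\lambda\to1$.
\end{proof}

It follows that two radial solitons of speed $a$ differ by a constant. Likewise, two solitons of speed $a$ coincide if their difference tends to zero at infinity.

Let $v$ be the solution with initial value $m|x|$. By Theorem \ref{thm main}, its limit flows are radial solitons of speed $a$ vanishing at the origin. They all coincide, so
\begin{equation}\label{conv v}
v(x,t+s)-v(0,t)\longrightarrow\psi(x)-as\qquad\mbox{as }t\to+\infty,
\end{equation}
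locally uniformly in $(x,s)$. The function $\psi$ is radial and convex, with Lipschitz constant $m$. Therefore, uniformly for bounded $q$,
\begin{equation}\label{shift psi}
\psi(x+q)-\psi(x)=m\,q\cdot\frac x{|x|}+o(1)\qquad\mbox{as }|x|\to+\infty.
\end{equation}

\subsection{Barriers for the flow}
We encode $f$ by translations of a radial solution, an idea due to Treibergs \cite{T} and also used in \cite{SX,Ba2}.

Suppose first that $f(\omega)<m\,p\cdot\omega+c$ on $\mathbb S^{n-1}$, for some $p\in\R^n$ and $c\in\R$. Then $u_0(x)\leq m|x+p|+c$ outside a compact set. For $s>0$, the function
$$v_s(x,t)=\inf_{y\in\R^n}\left(v(x+y,t)+\sqrt{s^2+|y|^2}-as\right)$$
is a supersolution, being an infimum of solutions. Since $\sqrt{s^2+|y|^2}\geq as+m|y|$, we have $v_s(x,0)\geq\max(m|x|,(1-a)s)$. So, if $s$ is large, $u(x,t)\leq v_s(x+p,t)+c$ at $t=0$, and hence for all $t$. Choosing $|y|=sm/a$, we obtain
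\begin{equation}\label{upper}
u(x,t)\leq v\left(x+p-\frac{sm}a\omega,t\right)+\frac{sm^2}a+c\qquad\mbox{for all }\omega\in\mathbb S^{n-1}.
\end{equation}

Suppose now that $f(\omega)>m\,p\cdot\omega+c$ on $\mathbb S^{n-1}$. If $s$ is large, then $u_0(y)\geq m|y+p|+c$ for $|y+p|\geq sm/a$. Given $x$, write $x+p=|x+p|\omega$ with $|\omega|=1$, and take $y=x+(sm/a)\omega$. By (\ref{parallel}),
$$u(x,s)\geq u_0(y)-s/a\geq m|x+p|+c-as.$$
The comparison principle then gives
\begin{equation}\label{lower}
u(x,t)\geq v(x+p,t-s)+c-as\qquad\mbox{for }t\geq s.
\end{equation}

\subsection{Convergence}
By (\ref{conv v}), (\ref{upper}) and (\ref{lower}), the difference $u(0,t)-v(0,t)$ is bounded. By Theorem \ref{thm main}, every limit $w$ of $u(\cdot,t_j)-v(0,t_j)$, $t_j\to+\infty$, is a soliton of speed $a$. We pass to the limit in (\ref{upper}), with $\omega=x/|x|$, and in (\ref{lower}). In view of (\ref{shift psi}), we get in the two cases respectively
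$$w-\psi\leq m\,p\cdot\frac x{|x|}+c+o(1),\qquad w-\psi\geq m\,p\cdot\frac x{|x|}+c-o(1)$$
as $|x|\to+\infty$. For $\omega_0\in\mathbb S^{n-1}$ and $\eps>0$, there is $K$ such that
$$|f(\omega)-f(\omega_0)|<\eps+K(1-\omega\cdot\omega_0)\qquad\mbox{on }\mathbb S^{n-1}.$$
So $f$ lies strictly between two affine functions which differ from $f(\omega_0)$ by $\eps$ at $\omega_0$. A finite covering of the sphere now yields (\ref{asympt w}). By Lemma \ref{lem unique}, $w$ does not depend on the sequence, and the convergence follows.

Let $k=2<n$ and let $f$ be of class $C^2$. Equation (\ref{soliton}) is the soliton equation of \cite{Ba2} with $C=1/a$, after a homothety. Theorems 1 and 3 of that paper provide a radial soliton and a soliton satisfying (\ref{asympt w}), both smooth and admissible. By uniqueness, the latter is $w$. The operator $G$ is then smooth and uniformly elliptic near the $2$-jets of $w$ on any compact set. In this situation, a viscosity solution which is sufficiently close to $w(x)-at$ in $C^0$ on a cylinder is bounded in $C^{2,\alpha}$ on a smaller cylinder, and its $2$-jets stay near those of $w$. This is Y.~Wang's small perturbation theorem \cite[Corollary 1.2]{W}. The Schauder estimates then give the smooth convergence.

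\section{A radial flow which does not converge: proof of Theorem \ref{thm counter}}\label{sec counter}
For a radial function $u$, set $r=|x|$ and $z=u_r/\sqrt{1-u_r^2}$. The principal curvatures are $z'$ and $z/r$, the latter with multiplicity $n-1$, and
\begin{equation}\label{radial}
n\HH_l=r^{1-n}(r^{n-l}z^l)',\qquad1\leq l\leq n.
\end{equation}
Where $z>0$, admissibility is equivalent to $\HH_k>0$, that is, to $rz'/z>-(n-k)/k$.

\subsection{The initial graph}
As $k<n$, there is a smooth periodic function $\zeta$ such that $\zeta'>-(n-k)/k$ and $\max\zeta'>1$. Let $\log\Lambda$ be its period, and set
$$Z(r)=e^{\zeta(\log r)},\qquad g(r)=\int_0^r\frac{Z}{\sqrt{1+Z^2}}.$$
We have $g(\Lambda r)=\Lambda g(r)$. We define a radial function $u_0$, with $u_0(0)=0$, by taking $z=Z$ for $r\geq1$ and interpolating $rz'/z$ on $(0,1)$ between $\zeta'(\log r)$ and the value $1$ near $r=0$. This function is smooth, admissible, non-negative and proper. It has $L=\sup|Du_0|<1$ and bounded derivatives of every positive order. Finally, $u_0-g(|x|)$ is constant for $|x|\geq1$.

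\subsection{The exceptional times of this flow}
By (\ref{parallel}), locally uniformly in $t>0$,
$$\Lambda^{-j}u(0,\Lambda^jt)\longrightarrow\phi(t)=\max_{r\geq0}\left(g(r)-\sqrt{t^2+r^2}\right).$$
Let $\mathcal R(t)$ be the compact set of maximizers. Every $r\in\mathcal R(t)$ is positive and satisfies $Z(r)=r/t$ and $Z'(r)\leq1/t$. Fix $r_0$ with $r_0Z'(r_0)>Z(r_0)$. It belongs to no $\mathcal R(t)$.

The times for which $\mathcal R(t)$ meets $(0,r_0)$, and those for which it meets $(r_0,\infty)$, form two non-empty closed subsets which cover $(0,\infty)$. They must intersect. So there are $t_*>0$ and $r_1,r_2\in\mathcal R(t_*)$ with $r_1<r_0<r_2$. Set
$$(m(r),a(r))=\frac{(r,t_*)}{\sqrt{t_*^2+r^2}},\qquad m_0=m(r_0),\qquad a_0=a(r_0).$$
For small $\delta>0$, the mean slope of $\phi$ on $[t_*-\delta,t_*]$ is at most $-a(r_1)+o(1)<-a_0$. Its mean slope on $[t_*,t_*+\delta]$ is at least $-a(r_2)+o(1)>-a_0$. By the intermediate value theorem, there are times $t_j\sim t_*\Lambda^j$ such that
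$$u(0,t_j+1)-u(0,t_j)=-a_0.$$

Let $w$ be a limit flow along a subsequence of $(t_j)$, and let $\omega$ be a unit vector. Proposition \ref{prop blowdown} applies with $V(y)=g(t_*|y|)/t_*$. It gives, for all $R>0$,
$$\frac1Rw(Rm_0\omega,-Ra_0)\leq\max_{r\in\mathcal R(t_*)}\left(m(r)m_0+a(r)a_0\right)<1,$$
since $r_0\notin\mathcal R(t_*)$. If $w$ were a soliton, its speed would be $a_0$. It would be radial and convex with Lipschitz constant $m_0$, by Lemma \ref{lem soliton}. The left-hand side would then tend to $m_0^2+a_0^2=1$ as $R\to+\infty$, which is impossible. So no limit flow along $(t_j)$ is a soliton.

By compactness, there is $\eps>0$ such that $[t_j,t_j+1]$ contains no $\eps$-regular time for large $j$. Finally, suppose that $u(\cdot,t)-u(0,t)$ converges. Its limit is a soliton by Theorem \ref{thm main}. By uniqueness for the Cauchy problem, every limit flow is then a soliton, a contradiction.

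\subsection{Smoothness of the solution}
We approximate $F$ by uniformly elliptic operators. Let $K_j$ be an increasing sequence of compact subsets of $\Gamma_k$, invariant under conjugation and containing $I$, whose interiors cover $\Gamma_k$. Let
$$\widehat F_j(A)=\min_{B\in K_j}dF_B(A).$$
These functions are concave, uniformly elliptic, at most $\HH_1$, and non-increasing in $j$. We have $\widehat F_j\geq F$ on $\Gamma_k$, with equality on $K_j$. If $A\notin\Gamma_k$, then $\lim\widehat F_j(A)\leq0$, as we see by taking $B=A+sI$ close to $\partial\Gamma_k$. Mollifying and adding a constant, we get smooth, invariant, concave and uniformly elliptic functions $F_j$ with $\widehat F_j\leq F_j\leq\widehat F_j+1/j$. They converge smoothly to $F$ on compact subsets of $\Gamma_k$.

Consider (\ref{flow}) with $F_j$ in place of $F$, and truncate the dependence on the gradient outside $\overline B_L$. This is a concave uniformly parabolic equation. By \cite[Chapter 6]{Kr}, it has a smooth solution $u_j$ with initial value $u_0$, whose derivatives are bounded on bounded time intervals. By comparison, $u_j$ is radial and $L$-Lipschitz.

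Let $\varphi=F_j(A[u_j])$, and let $\mathcal L=F_j^{pq}\nabla_p\nabla_q$ on the graph. With $\partial_t$ the derivative along the normal motion, and $\nu=(1-|Du_j|^2)^{-1/2}$, we have
\begin{align*}
(\partial_t-\mathcal L)\varphi&=(1-\varphi)\,dF_j(A^2),\\
(\partial_t-\mathcal L)x_{n+1}&=\nu\left(\varphi-dF_j(A)-1\right)\geq-\nu.
\end{align*}
The last inequality holds because $F_j$ is concave and $F_j(0)\geq0$. The first equation gives $0\leq\varphi\leq M$, with $M$ independent of $j$. Thus $u_0-t\leq u_j\leq u_0+Mt$.

For $K>0$, the function $\eta=K-x_{n+1}-t/\sqrt{1-L^2}$ satisfies $(\partial_t-\mathcal L)\eta\leq0$ and $\eta\leq K-u_0$. Choose $c\in(0,1/K)$ such that $c(K-u_0)\leq F(A[u_0])$. Then $\varphi\geq c\eta$ at $t=0$ and for large $|x|$, and $(\partial_t-\mathcal L)(\varphi-c\eta)\geq0$ wherever $\varphi<c\eta$. Hence $\varphi\geq c\eta$ everywhere. Since $K$ is arbitrary, on each cylinder $B_R\times[0,T]$ we have $2c'\leq\varphi\leq M$, with $c'>0$ independent of $j$.

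For large $j$, it follows that $\HH_1\geq\widehat F_j\geq c'$ on this cylinder. Integrating (\ref{radial}) with $l=1$, we get $z/r\geq c'$. At each point, either $A\in\Gamma_k$ and $F\leq F_j\leq M$, or $\HH_k\leq0$. So $\HH_k\leq M^k$, and (\ref{radial}) with $l=k$ gives $z/r\leq M$. The inequalities $\HH_1>0$ and $\HH_k\leq M^k$ now bound $z'$ from both sides.

The matrices $A[u_j]$ are thus bounded and satisfy $\widehat F_j\geq c'$. For large $j$, they lie in a fixed compact subset of $\Gamma_k$. By the Evans--Krylov and Schauder estimates, a subsequence of $(u_j)$ converges to a solution of (\ref{flow}) which is smooth and admissible for $t>0$. This solution is $u$, and Theorem \ref{thm counter} is proved.

\appendix
\section{Auxiliary results on the curvature function}
Here $F$ acts on quadratic forms on a Euclidean space of dimension $n$.

\begin{lem}\label{lem CS}
Let $S,P_0,P_1$ be quadratic forms such that
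$$S(y_0+y_1)\leq(S+P_0)(y_0)+(S+P_1)(y_1)\qquad\mbox{for all }y_0,y_1.$$
Then $P_0,P_1\geq0$ and $F(P_0)F(P_1)\geq F(S)^2$.
\end{lem}
\begin{proof}
The hypothesis means that the matrix
$\left(\begin{smallmatrix}P_0&-S\\-S&P_1\end{smallmatrix}\right)$
is non-negative. For every set $J$ of $k$ indices, the corresponding principal minors thus satisfy $(\det S_J)^2\leq\det(P_0)_J\det(P_1)_J$. Summing over $J$ with the Cauchy--Schwarz inequality, we get $\sigma_k(S)^2\leq\sigma_k(P_0)\sigma_k(P_1)$.
\end{proof}

\begin{prop}\label{prop algebra}
Let $W,B_0,B_1$ be quadratic forms on $E\oplus\R$, where $\dim E=n-1$. Let $\theta_0,\theta_1>0$ with $\theta_0+\theta_1=1$, and let $\lambda>0$ and $b\geq3nk\lambda$. Assume that $W(0,1)\leq-b$ and that
\begin{equation}\label{hyp algebra}
W(\theta_0v_0+\theta_1v_1,r)\leq\sum_{i=0,1}\left(B_i(v_i,r_i)+\lambda\theta_i(|v_i|^2+r_i^2)\right)
\end{equation}
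for all $v_0,v_1\in E$ and $r,r_0,r_1\in\R$. Then $F(W)\leq F(B_0)+F(B_1)$.
\end{prop}
\begin{proof}
We may assume that $W\in\Gamma_k$. Let $S(v)=\max_rW(v,r)$. We regard forms on $E$ as forms on $E\oplus\R$ which do not depend on $r$. Completing the square, we have $W=S-b'\xi^2$, where $b'\geq b$ and $\xi$ is a linear form with $\xi(0,1)=1$. In particular $S\in\Gamma_k$.

The function $\sigma_k$ is affine along matrices of rank one. Its gradient at $S$ is positive definite and block diagonal, with last entry $\sigma_{k-1}(S)$. Therefore
$$0<\sigma_k(W)\leq\sigma_k(S)-b\,\sigma_{k-1}(S).$$
Set $\rho=\sigma_k(S)/\sigma_{k-1}(S)$ and $\mu=n\lambda/\rho$. Then $b<\rho$, $\mu<1/3$, and
\begin{equation}\label{gain}
F(W)\leq\left(1-\frac b{k\rho}\right)F(S)\leq(1-3\mu)F(S).
\end{equation}

Since $\sigma_k$ is hyperbolic with cone $\Gamma_k$ (see \cite{CNS}), the roots of $x\mapsto\sigma_k(S-xI)$ are real and positive, and $S-xI\in\overline\Gamma_k$ up to the first root. The sum of the inverses of the roots is $(n-k+1)/\rho$. Hence $S-(\rho/n)I\in\overline\Gamma_k$. If $\theta_i\geq\mu$, concavity then gives
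\begin{equation}\label{loss}
S-\frac\lambda{\theta_i}I\in\overline\Gamma_k,\qquad F\left(S-\frac\lambda{\theta_i}I\right)\geq\left(1-\frac\mu{\theta_i}\right)F(S).
\end{equation}

By (\ref{hyp algebra}), the infimum over $r$ of $B_i(v,r)+\lambda\theta_i(|v|^2+r^2)$ is at least $\theta_i^2S(v)$. It is thus a quadratic form on $E$, which we write $\theta_i^2(S+P_i)$. Condition (\ref{hyp algebra}), with $y_i=\theta_iv_i$, becomes the hypothesis of Lemma \ref{lem CS}. So $P_i\geq0$ and $F(P_0)F(P_1)\geq F(S)^2$. Moreover,
$$B_i\geq\theta_i^2\left(S-\frac\lambda{\theta_i}I+P_i\right).$$
By (\ref{loss}) and superadditivity,
$$F(B_i)\geq(\theta_i^2-\mu\theta_i)F(S)+\theta_i^2F(P_i)\qquad\mbox{if }\theta_i\geq\mu.$$
If $\theta_0$ and $\theta_1$ are both at least $\mu$, we add these inequalities and find
$$F(B_0)+F(B_1)\geq(\theta_0^2+\theta_1^2-\mu+2\theta_0\theta_1)F(S)=(1-\mu)F(S).$$
Otherwise, say $\theta_1<\mu$. Then $\theta_0>1-\mu>\mu$, and
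$$F(B_0)\geq\left((1-\mu)^2-\mu\right)F(S)\geq(1-3\mu)F(S).$$
In both cases, (\ref{gain}) gives the result.
\end{proof}

\end{document}
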